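\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qn}[1]{[\![#1]\!]}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\eop}{\hfill$\Box$\medskip\par}

\begin{document}
\noindent{\large\bf Crossing for Production Amplitudes of Local Quantum
Fields (with Any Number of Particles)}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A local quantum field with an isolated mass shell is considered in $d\ge3$
dimensions. The amplitude for $2\to n$ particles is shown to continue,
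through complex high energies, to the crossed observable conjectured by
Caron-Huot, Giroux, Hannesdottir and Mizera. This holds for every $n$;
axiomatic proofs of crossing were known for $n=2$ and $n=3$. The amplitude
is continued as a finite sum of boundary values of holomorphic functions.
Positivity is replaced by a Hilbert majorant bounded by a Schwartz norm of
fixed order, so the result covers Wightman fields as well as fields with
indefinite metric.
\end{abstract}

\section*{Introduction}
Crossing relates, by analytic continuation, processes that differ by the
exchange of incoming particles with outgoing antiparticles. It is assumed
throughout $S$-matrix theory, but it has been derived from locality and the
spectral condition in few cases. Bros, Epstein and Glaser \cite{BEG1}
treated $2\to2$ processes in 1965, and Bros \cite{Br} treated $2\to3$
processes in 1986. With five or more particles, the local analyticity
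obtained from the axioms in general represents the amplitude as a finite sum
of boundary values, not as a single one \cite{BEG2}. For six or more
particles, the results on crossing known to us are perturbative
\cite{Mi,CGHM}.

Caron-Huot, Giroux, Hannesdottir and Mizera \cite{CGHM} recently gave the
general problem a precise form. Boost an incoming momentum $k'$ and an
outgoing momentum $k$ together, and continue their common large light-cone
component through the upper half plane to negative values. They conjecture
that this produces the continuation
\[
\langle k,D\ {\rm out}\,|\,k',A\ {\rm in}\rangle\ \longrightarrow\
-\langle D\ {\rm out}|\,a_{\rm in}(-k')\,a^\dagger_{\rm out}(-k)\,
|A\ {\rm in}\rangle ,
\]
where $A$ and $D$ are the remaining particles. If both are single
particles, the right hand side is the conjugate amplitude of the crossed
channel, up to sign. Otherwise it is an inclusive observable.

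Our purpose is to prove this relation for all production processes $2\to n$,
that is, for a single particle $A$ and arbitrary $D$. The two sides turn out
to be parts of one distribution, whose analytic wave front set is one-sided
at infinite energy (Theorem \ref{main}). Consequently the amplitude is a
finite sum of boundary values of holomorphic functions, each of which
continues to the crossed region, where their sum is the conjectured
observable (Corollary \ref{cor}). We do not prove that a single function
suffices. Nor do we prove the conjecture when $A$ contains several
particles. For that case we obtain an exact crossing theorem in which the
particles of $A$ and $D$ are replaced by sources (Theorem \ref{src}).

Albeverio, Gottschalk and Wu \cite{AGW} showed that
a bound by one Schwartz norm of fixed order, with arbitrary constants, can
take the place of positivity. In \cite{AGW} it yields a Hilbert space. Here
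a similar bound, in finitely many degrees, yields the scattering states, and
it controls every error in the proof.
Since the order stays fixed, each loss is a fixed power of the large
parameters. The gains come from wave packets with an unbounded number $N$ of
controlled derivatives, and are exponential in $N$.

Several tools are classical. Light-cone kinematics and successive analytic
completion go back to \cite{BEG1}. The causal identity of Subsection 3.2 is
Bogoliubov's, see \cite{EG}. Rapid convergence for non-overlapping
velocities is due to Hepp \cite{He}, and the description of analyticity by
Gaussian wave packets to Bros and Iagolnitzer \cite{BI}. The new step is to
complete in three variables only, whatever $n$ is. The other particles
enter as sources, and are put on their mass shells afterwards.

The sections are arranged as follows. Section 1 contains the axioms and the
basic estimate. Section 2 gives a condition under which a holomorphic
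function can be continued onto the mass shell. In Section 3 we construct
scattering states and prove crossing in the presence of sources. In Section
4 we state and prove the result for production amplitudes.

\section{Hilbert majorants and the particle hypothesis}
Let $d\ge3$, and let $\mathcal S$ be the Borchers algebra of one hermitian
scalar field $\phi$. Its elements of degree $l$ are the Schwartz functions
on $\R^{dl}$. We use the norms
\[
|F|_K=\sup_{x,\ |\alpha_j|\le K}\ \prod_{j=1}^l(1+|x_j|^2)^{K/2}\,
|\partial^{\alpha_1}_{x_1}\cdots\partial^{\alpha_l}_{x_l}F(x)| ,
\]
for which $|F\otimes G|_K=|F|_K|G|_K$. We write
$g(x)=\int\hat g(p)e^{-ip\cdot x}dp$, and likewise in several variables. The
\underline{total momenta} of $F$ are the sums $p_1+\cdots+p_l$ on the support
of $\hat F$.

For a functional $W$ on $\mathcal S$ put
$\langle F,G\rangle=W(F^*\otimes G)$, and let $\mathcal N$ be the left ideal
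of null vectors. We identify $F$ with the vector that it creates from the
vacuum $\Omega$, and assume:

\medskip
{\bf Axiom I} $W$ is tempered, translation invariant, hermitian and local.

{\bf Axiom II} (Hilbert space structure condition \cite{MS}) There are
continuous Hilbert seminorms $p_l$ with
$|\langle F,G\rangle|\le p_l(F)p_{l'}(G)$ for $F,G$ of degrees $l,l'$.

{\bf Axiom III} (Isolated particle) There are $0<m<M$ such that
$F\in\mathcal N$ whenever its total momenta avoid
\[
\{0\}\cup\{p^0>0,\ p^2=m^2\}\cup\{p^0>0,\ p^2\ge M^2\}.
\]
Moreover $\phi(g)\Omega=0$ if $\hat g$ is supported in
$\{p^0>0,\ p^2<M^2\}$ and vanishes for $p^2=m^2$.
\medskip

These axioms hold for a Wightman field with an isolated mass shell, with
$p_l(F)=\langle F,F\rangle^{1/2}$. Without positivity, Axiom II is supplied
by the following result \cite[Theorem 2.2]{AGW}. Interacting examples are
given in \cite{AG}.

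\begin{Theorem}
(Albeverio, Gottschalk and Wu). If the truncated functions satisfy
$|W_l^T(F)|\le a_l|F|_K$ for all $l$, with one $K$ and arbitrary constants
$a_l$, then Axiom II holds.
\end{Theorem}

The Hilbert seminorm $(\sum_l4^{l+1}p_l(F_l)^2)^{1/2}$ dominates
$\langle\cdot,\cdot\rangle$. Let $\|\cdot\|$ be the quotient norm on
$\mathcal S/\mathcal N$, and $\mathcal H$ the completion.

Fix $n\ge2$. Only degrees up to $n+2$ will occur, and on these a single norm
$|\cdot|=|\cdot|_{K_0}$ dominates all $p_l$. For homogeneous $F$ let
$\qn F$ be the infimum of $|F+F_0|$ over $F_0\in\mathcal N$ of the same
degree. Then
\begin{equation}\label{basic}
\|F\|\le C\qn F,\qquad \qn{G\otimes F}\le|G|\,\qn F .
\end{equation}
Thus a Cauchy family for $\qn\cdot$ defines a vector of $\mathcal H$ to which
fields can be applied. Test functions that are $|\cdot|$-limits of Schwartz
functions are also allowed. The letter $K$ will denote exponents that depend
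only on $W$, $d$ and $n$. They may grow from line to line.

We put $x^\pm=x^0\pm x^1$ and write momenta as $p=(u,v,p_\perp)$, where
\[
p\cdot x=ux^++vx^--p_\perp\cdot x_\perp,\qquad p^2=4uv-p_\perp^2 .
\]
Points with $(x^+-y^+)(x^--y^-)<0$ are space-like separated. We also set
\[
\mu=(m^2+p_\perp^2)^{1/2},\qquad \kappa=(4uv-\mu^2)/\mu,\qquad
e^\theta=2v/\mu\quad(v>0).
\]
The mass shell is $\kappa=0$, and on it $\theta$ is the rapidity.

\section{A sufficient condition for continuation onto the mass shell}
We begin with a quantitative form of the flat tube lemma of Malgrange and
Zerner, see \cite{Ep}. For a distribution in a real variable, a bound at the
point $a$ means a bound on its values on test functions of $C^K$ norm one
supported in $[a-1,a+1]$. The results of this section are linear, and extend
to Banach space valued functions by applying functionals.

\begin{Lemma}\label{tube}
Let $Q_1\subset Q_2\subset(-\pi,2\pi)^2$ be open squares. Let
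$F(\xi_0,\xi_1,\xi_2)$ be holomorphic in the tube over $(0,\pi)\times Q_1$.
Suppose that its boundary value at $\im\xi_0=0$, a distribution in $\xi_0$,
extends holomorphically in $(\xi_1,\xi_2)$ to the tube over $Q_2$. Suppose
that both are bounded by $e^{K|\re\xi|}\delta^{-K}$, where $\delta$ is the
distance to the boundary of the respective base.

Then $F$ extends to the tube over the interior of the convex hull of
$(0,\pi)\times Q_1$ and $\{0\}\times Q_2$, with a bound
$Ce^{K'|\re\xi|}\delta^{-K'}$. Here $C$ and $K'$ depend only on $K,Q_1,Q_2$.
\end{Lemma}
\pf Multiply by $\prod_j\cosh(\xi_j/10)^{-k}$ with $k$ large, so that $F$
decays exponentially in the real directions. The Fourier transform of
$F(\cdot+iy)$ is $e^{-y\cdot q}\hat F(q)$, with one function $\hat F$ for
both bases. Choosing $y$ at distance of order $(1+|q|)^{-1}$ from the
boundary, we get
\[
|\hat F(q)|\le C(1+|q|)^{K''}e^{y\cdot q}
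\]
for all $y$ in the closure of either base. This inequality is preserved
under convex combinations of $y$. The inverse Fourier integral therefore
converges in the interior of the hull, and is bounded there by a power of
$\delta^{-1}$. It remains to divide by the weight. \eop

We call a function \underline{moderate} if it is bounded by a constant times
powers of one plus the moduli of its variables and of one plus the inverse
distance to the boundary of its domain.

\begin{Proposition}\label{compl}
Let $0<w_0<w_1$ and $B,B'>0$. Let $G(w,u,u')$ be holomorphic and moderate for
$\im w,\im u,\im u'>0$, and put $X=4u(w-w_0)$, $X'=4u'(w-w_0)$. Suppose that
the boundary value at $\im w=0$ has a moderate holomorphic extension
\begin{itemize}
\item[(a)] for $w>w_0$, to $u,u'\notin[0,\infty)$;
\item[(b)] for $w>w_1$, to $X\notin[B,\infty)$, $X'\notin[B',\infty)$.
\end{itemize}
Let $I\subset(0,B)$ and $I'\subset(0,B')$ be compact intervals. Then there
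are $c,R_0>0$ such that $G$ continues holomorphically to a neighborhood of
the set
\begin{equation}\label{dom}
\im w>0,\quad|w|>R_0,\quad\re X\in I,\quad\re X'\in I',\quad
-c\le\im X,\im X'\le c\,\frac{\im w}{|w|} .
\end{equation}
There it is bounded by $C|w|^K(|w|/\im w)^K$, with $C$ proportional to the
constants in the hypotheses. Its boundary value for $w>R_0$ is the function
in (b).
\end{Proposition}
\pf Apply Lemma \ref{tube} in the variables $\log(w-w_0)$, $\log u$,
$\log u'$, with $Q_1=(0,\pi)^2$ and $Q_2=(0,2\pi)^2$. By (a), $G$ extends to
\[
0<\arg u,\ \arg u'<2\pi-\arg(w-w_0).
\]
This domain contains all points with $\im w>0$, $\im X<0$ and $\im X'<0$.

Now put $Y=X/(B-X)$ and $Y'=X'/(B'-X')$. The lower half plane in $X$ is
$-\pi<\arg Y<0$. By (b), for real $w>w_1$ the function extends to
$|\arg Y|,|\arg Y'|<\pi$. Apply the lemma again, in the variables
$\log(w-w_1)$, $\log Y$, $\log Y'$. We obtain the domain
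\[
-\pi<\arg Y,\ \arg Y'<\pi-\arg(w-w_1).
\]
For $|w|\ge w_1$ the right hand side is at least $\im w/(2|w|)$. For small
$c$ the set (\ref{dom}) therefore lies in this domain, at a distance of
order at least $\im w/|w|$ from the boundary in the logarithmic variables.
The bound follows from the lemma. \eop

\section{Scattering states and sources}
\subsection{Scattering states}
Let $N$ be a large parameter, and $A\ge1$ a constant. A
\underline{window} is a real function $\chi$ supported in
$(-\kappa_0,\kappa_0)$ and equal to $1$ near $0$. Our wave functions have the
form $f(v)h(p_\perp)$. Here $h\in C_c^\infty$ is fixed, and $f$ is supported
in a fixed half line $v\ge v_{\min}>0$. We call these data
\underline{admissible} if, up to a constant factor,
\begin{equation}\label{adm}
|\chi^{(k)}|\le(AN)^k,\qquad|f^{(k)}(v)|\le(AN)^kv^{-L}\qquad(k\le N+K_0).
\end{equation}
The integer $L$ is large, but independent of $N$. Cutoff functions with such
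bounds exist for every $N$, with $A$ depending only on the width of the
transition region \cite[Theorem 1.4.2]{Ho}.

For $\tau\in\R$ define
\[
\hat g_\tau(p)=f(v)h(p_\perp)\chi(\kappa)e^{i\tau\kappa},\qquad
b_\tau^\dagger(f)=\phi(g_\tau),\qquad b_\tau(f)=\phi(\bar g_\tau).
\]
The \underline{range} of the wave function is the smallest closed interval
that contains the values of $\theta$ on its support. It may be unbounded
above. The width $\kappa_0$ is taken small in terms of $M-m$ and of the gaps
between the ranges that occur. By Axiom III, $b_\tau(f)\Omega=0$, and
$b^\dagger_\tau(f)\Omega$ depends neither on $\tau$ nor on $\chi$.

\begin{Lemma}\label{loc}
Let the data be admissible, and let $\theta_*$ lie below the range. There is
$C_*$, independent of $N$, such that for $\tau\ge2C_*N$ we have
$|g_\tau|\le C\tau^K$, and $g_\tau$ differs in norm by at most
$C\varepsilon(\tau)$ from a function supported in the wedge
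\[
x^+>2\tau e^{\theta_*},\qquad x^-<2\tau e^{-\theta_*},
\]
where
\[
\varepsilon(\tau)=|\tau|^K(C_*N/|\tau|)^N .
\]
Each of the two inequalities can be imposed separately, by a cutoff in that
variable alone. If $\theta_*$ lies above the range, both are reversed. For
negative $\tau$ the wedges are reflected through the origin. The same
statements hold for $\partial_\tau g_\tau$.
\end{Lemma}
\pf The phase $\tau\kappa-p\cdot x$ is linear in $u$ for fixed $v$, and
linear in $v$ for fixed $u$. Its two derivatives are
\[
2\tau e^\theta-x^+,\qquad2\tau e^{-\theta}(1+\kappa/\mu)-x^- .
\]
If $x^+\le2\tau e^{\theta_*}+1$, the first is at least $c\tau v$ on the
support, while each $u$-derivative of the amplitude costs $CANv$. If
$x^-\ge2\tau e^{-\theta_*}-1$, the second is at most $-c\tau$, while each
$v$-derivative costs $CAN$. In either case $[N]$ integrations by parts give
the factor $(C_*N/\tau)^{[N]}$.

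The weights and derivatives in the norm $|\cdot|$ cost a factor
$(\tau v)^K$, which is integrable against $v^{-L}$. Multiplying $g_\tau$ by
smooth cutoffs in $x^+$ and $x^-$ proves the assertion. The other cases are
proved in the same way. \eop

Consider admissible wave functions with disjoint ranges. By Lemma \ref{loc}
and locality, any two of the corresponding operators $b_\tau$,
$b_\tau^\dagger$, $\partial_\tau b^\dagger_\tau$ commute, up to a test
function of norm $C\varepsilon(\tau)$. Here and below we increase the $K$ in
$\varepsilon$ when necessary. Since
$\partial_\tau b^\dagger_\tau(f)\Omega=0$, the derivative of
\[
\Psi_\tau(f_1,\dots,f_l)=b_\tau^\dagger(f_1)\cdots b_\tau^\dagger(f_l)\Omega
\]
has seminorm at most $C\varepsilon(\tau)$. For large $N$ this is integrable.
The limits $\Psi^{\rm out}$ and $\Psi^{\rm in}$ as $\tau\to\pm\infty$
therefore exist, and
\begin{equation}\label{hr}
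\qn{\Psi_\tau-\Psi^{\rm out/in}}\le C\varepsilon(\tau)\qquad
(\pm\tau\ge2C_*N).
\end{equation}
The same commutation argument shows that the limits do not depend on the
windows. It also shows that
\begin{equation}\label{ann}
\qn{b_\tau(f)\Psi^{\rm out}(f_1,\dots,f_l)}\le C\varepsilon(\tau)
\qquad(\tau\ge2C_*N)
\end{equation}
if the range of $f$ is disjoint from the other ranges.

\subsection{Two particles in the presence of sources}
Fix $E>0$ and $t\ge2$. Let $J_0,\dots,J_r$ be test functions supported in
$|y^+|<t-1$, such that $\sum_j|v_j|\le E$ on the supports of their Fourier
transforms.

Choose an even real $\gamma\in C_c^\infty(-\frac12,\frac12)$ whose Fourier
transform $\hat\gamma(v)=\int\gamma(a)e^{iav}da$ has no zero on $[-E,E]$. Let
$\phi_\pm$ be the field convolved with $\gamma$ in the variable $x^\pm$. With
commuting formal parameters $s_j$ satisfying $s_j^2=0$, let
\[
V=T\exp\sum_js_j\int J_j(y)\phi_-(y)\,dy ,
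\]
where $T$ places larger values of $y^-$ to the left. Because of the
convolution, each coefficient of $V$ and $V^{-1}$ is an element of
$\mathcal S$, bounded by the product of the relevant norms $|J_j|$. The
ordering commutes with translations. Hence the total momenta of any product
of coefficients, with each source used at most once, satisfy $|v|\le E$.

Let $\varrho(x,x')$ be the coefficient of $s_0\cdots s_r$ in
\begin{equation}\label{rho}
\big\langle\Omega,V[V^{-1}\phi_+(x)V,\phi_+(x')]\Omega\big\rangle
=\big\langle\Omega,\big(\phi_+(x)V\phi_+(x')
-V\phi_+(x')V^{-1}\phi_+(x)V\big)\Omega\big\rangle .
\end{equation}
It is smooth in $x^+$ and $x'^+$, so we can define
\[
\hat\varrho_t(k,k')=\int_{x^+>t,\ x'^+<-t}
e^{ik\cdot x-ik'\cdot x'}\varrho(x,x')\,dx\,dx' .
\]
We write $k=(u,w,k_\perp)$ and $k'=(u',w',k'_\perp)$ with $w'=w-\Delta$. Then
$\hat\varrho_t$ is supported in $|\Delta|\le E$. The real parameters
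$\varpi=(\Delta,k_\perp,k'_\perp)$ are always smeared with test functions.
We take $k_\perp$ in a set so small that
$\sup\mu^2<B<\inf(M^2+k_\perp^2)$ for some $B$, and likewise $k'_\perp$, with
some $B'$.

\begin{Theorem}\label{src}
There are $R_0,\kappa_1>0$, independent of $t$ and of the sources, and a
function $G(w,\kappa,\kappa')$ with values in the distributions of order $K$
in $\varpi$, with the following properties. It is holomorphic for $\im w>0$,
$|w|>R_0$, and smooth for real $|\kappa|,|\kappa'|<\kappa_1$. Its derivatives
in $\kappa,\kappa'$ up to order four are bounded by
\[
Ct^K\prod_j|J_j|\ |w|^K(|w|/\im w)^K .
\]
For real $w$ of either sign with $|w|>R_0$,
\begin{equation}\label{poles}
\hat\varrho_t=e^{-iw+it(u+u')}\,
\frac{G(w+i0,\kappa,\kappa')}{(\kappa+i0\sgn w)(\kappa'+i0\sgn w)} .
\end{equation}
\end{Theorem}
\pf Let $x^+>t$, $x'^+<-t$ and $x'^->x^-+1$. Factorize $V=V_>V_<$, cutting the
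sources at $y^-=x^-+\frac12$. The fields in $V_>$ are space-like separated
from $\phi_+(x)$, so that
\[
V^{-1}\phi_+(x)V=V_<^{-1}\phi_+(x)V_< .
\]
All fields on the right are space-like separated from $\phi_+(x')$. Hence
$\varrho(x,x')=0$. It follows that
\[
\mathcal L(w,u,u')=e^{iw-it(u+u')}\hat\varrho_t
\]
is the Laplace transform of a tempered distribution supported where $x^+-t$,
$-t-x'^+$ and $x^--x'^-+1$ are non-negative. It is holomorphic and moderate
for $\im w,\im u,\im u'>0$, with constant $Ct^K\prod_j|J_j|$. Put
$G=\kappa\kappa'\mathcal L$.

Let $w$ be real, with $w>w_0=E+2$. In the second term of (\ref{rho}) the
vector $\phi_+(x)V\Omega$ then has total momenta with $v<0$, so this term
does not contribute. Let $\rho(k_0,k_0')$ be the Fourier transform of the
first term. It decreases rapidly in $u_0,u_0'$ because of $\gamma$. Up to a
constant,
\[
\mathcal L=e^{iw}\int\frac{e^{-it(u_0+u_0')}\rho}{(u-u_0)(u'-u_0')}
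\,du_0\,du_0' .
\]
In this term both fields stand next to the vacuum. By Axiom III,
$\kappa_0(u_0)\rho$ is supported in $4u_0w\ge M^2+k_\perp^2$, where
$\kappa_0(u_0)$ denotes the value of $\kappa$ at $u=u_0$. The same holds for
the primed variables. Since
\[
\frac{\kappa}{u-u_0}=\frac{4w}{\mu}+\frac{\kappa_0(u_0)}{u-u_0},
\]
the function $G$ is holomorphic and moderate off the two cuts
$4uw\ge M^2+k_\perp^2$ and $4u'w'\ge M^2+k_\perp'^2$. This gives (a) of
Proposition \ref{compl}, and (b) for large $w_1$.

In terms of $\kappa$ and $\kappa'$,
\[
X=(\mu^2+\mu\kappa)\frac{w-w_0}{w},\qquad
X'=(\mu'^2+\mu'\kappa')\frac{w-w_0}{w-\Delta}.
\]
For small real $\kappa,\kappa'$ and large $|w|$, the real parts lie in
compact subintervals of $(0,B)$ and $(0,B')$. The imaginary parts are
$O(\im w/|w|^2)$. After increasing $R_0$, these points lie well inside
(\ref{dom}). We substitute them by Cauchy's formula, using contours at
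distance of order $\im w/|w|$. This costs powers of $|w|/\im w$, and gives
the asserted bounds.

Finally, let $\im w\to0$ first, with $\im u,\im u'>0$. Then $\im\kappa$ and
$\im\kappa'$ have the sign of $w$. For $w>R_0$, the boundary value of $G$ is
holomorphic near $\kappa=\kappa'=0$ by (b). For $w<-R_0$, the above bounds
are uniform for small $\im\kappa,\im\kappa'\le0$, by (\ref{dom}). So after
smearing in $w$, the boundary value of $G$ is smooth up to real
$\kappa,\kappa'$. In both cases (\ref{poles}) follows from
$\mathcal L=G/(\kappa\kappa')$. \eop

\section{Crossing for the production amplitudes}
We consider the process $k'+p_0\to k+p_1+\cdots+p_r$, with $r=n-1$. The
particles $p_j$ have wave functions $f_j(v_j)h_j(p_{j\perp})$. The $h_j$ are
fixed and real, and $(v_0,\dots,v_r)$ varies in a small box $U$, such that
the $r+1$ ranges are disjoint. We put
\[
\Psi_0=b^\dagger_0(f_0)\Omega,\qquad
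\Psi_D=\Psi^{\rm out}(\bar f_1,\dots,\bar f_r),
\]
and choose $E>\sup_U\sum_jv_j$.

For the two fast particles, fix $h,h'\in C_c^\infty$ with small disjoint
supports, so that the scattering is not forward. Let $R$ be large, and
$\psi\in C_c^\infty(-1/R,1/R)$. For real $w$ of either sign define
\[
q(w,k_\perp)=\psi(1/w)\,e^{iw}w^{-L}h(k_\perp),\qquad
q'(w,k_\perp)=\beta(w)\,w^{-L}h'(k_\perp).
\]
Here $\beta$ vanishes for $|w|\le R/4$ and equals $1$ for $|w|\ge R/2$. By
momentum conservation its choice plays no role. Let
$q_\pm(v,p_\perp)=q(\pm v,\pm p_\perp)$ for $v>0$, and define $q'_\pm$ in the
same way. The operators
\[
a_\sigma=b_\sigma(\bar q_+)+b_\sigma^\dagger(q_-),\qquad
a'_\sigma=b^\dagger_{-\sigma}(q'_+)+b_{-\sigma}(\bar q'_-)
\]
are the LSZ approximations to the outgoing and incoming fields. Set
$\mathcal C_\sigma=\langle\Psi_D,[a_\sigma,a_\sigma']\Psi_0\rangle$. For
$R>4E$ the spectral condition leaves two terms:
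\begin{equation}\label{two}
\mathcal C_\sigma=
\langle\Psi_D,b_\sigma(\bar q_+)b^\dagger_{-\sigma}(q'_+)\Psi_0\rangle
-\langle\Psi_D,b_{-\sigma}(\bar q'_-)b^\dagger_\sigma(q_-)\Psi_0\rangle .
\end{equation}
By (\ref{hr}), the first term tends to the production amplitude
\[
\langle\Psi^{\rm out}(\bar q_+,\bar f_1,\dots,\bar f_r),
\Psi^{\rm in}(q'_+,f_0)\rangle .
\]
The limit of the second is the LSZ definition of the crossed observable
\[
-\langle D\ {\rm out}|a_{\rm in}(-k')a^\dagger_{\rm out}(-k)|p_0\rangle .
\]
Its existence is part of the theorem. In the variable $z=1/w$, the two terms
live in $z>0$ and $z<0$, and $z=0$ is the point at infinite energy.

\begin{Theorem}\label{main}
Assume Axioms I--III, and let $n\ge2$ be arbitrary. For large $L$ and $R$
the following holds.
\begin{itemize}
\item[(i)] The limit
$\Phi(\psi\otimes f_0\otimes\cdots\otimes f_r)
=\lim_{\sigma\to\infty}\mathcal C_\sigma$ exists and is independent of the
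windows. It defines a distribution $\Phi$ in
$(z,v_0,\dots,v_r)\in(-1/R,1/R)\times U$.
\item[(ii)] For every $\mathbf v\in U$, the covector $dz$ at $(0,\mathbf v)$
does not belong to the analytic wave front set $WF_A(\Phi)$.
\end{itemize}
\end{Theorem}

The distribution $\Phi$ includes the conservation of momentum. The relevant
points at $z=0$ are therefore those with $u_0=u_1+\cdots+u_r$, which is the
kinematics of \cite{CGHM}. The factor $e^{iw}(ww')^{-L}$ only serves to
define $\Phi$ at $z=0$. It is holomorphic and has no zeros for large finite
$w$.

\begin{Corollary}\label{cor}
For each $\mathbf v\in U$ there is a neighborhood $Z$ of $(0,\mathbf v)$ with
the following properties.
\begin{itemize}
\item[(i)] There are finitely many open convex cones $\Gamma_\alpha$, on
which the $z$-component is negative, and functions $\Phi_\alpha$ holomorphic
in $\{\re\in Z,\ \im\in\Gamma_\alpha,\ |\im|<\delta\}$, such that $\Phi$ is
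the sum of their boundary values on $Z$.

Thus each $\Phi_\alpha$ continues from $w>0$ to $w<0$ through $\im w>0$. The
boundary values add up to the production amplitude for $w>0$, and to the
crossed observable for $w<0$.
\item[(ii)] If $\Phi$ vanishes on one side of $z=0$ in $Z$, then it vanishes
near $(0,\mathbf v)$. Hence either of the two quantities determines the
other at high energy.
\end{itemize}
\end{Corollary}
\pf Choose $Z$ and a conic neighborhood of $dz$ that are free of
$WF_A(\Phi)$. Cover the directions by finitely many small closed convex
cones, such that those containing $dz$ lie in this neighborhood. By
\cite[Corollary 8.4.13]{Ho}, $\Phi$ is locally a sum of distributions whose
analytic wave front sets lie in $WF_A(\Phi)$ and in the respective cones.

The terms belonging to cones that contain $dz$ are real analytic. For each of
the other cones, the interior of the dual cone contains a vector with
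negative $z$-component. By \cite[Theorem 8.4.15]{Ho}, the corresponding term
is a boundary value from a small cone around that vector, up to a real
analytic function. This proves (i), after shrinking $Z$.

At a point where the support of a distribution touches a hyperplane from one
side, both conormals belong to $WF_A$ \cite[Theorem 8.5.6]{Ho}. This gives
(ii). \eop

\subsection{Proof of Theorem \ref{main}: replacing particles by sources}
Let $N$ be large, and let the windows and all of $f_j$, $q_\pm$, $q'_\pm$ be
admissible. The ranges of the fast particles lie above the others and recede
as $R$ grows, so $C_*$ can be taken independent of $R$. We take
$\kappa_0<\kappa_1$. Let $\tau\ge2C_*N$.

We choose sources such that $\int J_0\phi_-$ approximates
$b^\dagger_{-\tau}(f_0)$, and $\int J_j\phi_-$ approximates
$b_\tau(\bar f_j)$ for $j\ge1$. To do so, divide the wave functions by
$\hat\gamma(v)$, and cut the test functions off to $|y^+|<t-1$, where
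$t=C_0\tau$. By Lemma \ref{loc} the error is $O(\varepsilon(\tau))$ for a
suitable constant $C_0$. The cutoff does not change the supports in $v$.
Theorem \ref{src} therefore applies, with $\prod_j|J_j|\le C\tau^K$.

Let $\mathcal C^V_\sigma$ be the coefficient of $s_0\cdots s_r$ in
\[
\langle\Omega,V[V^{-1}a_\sigma V,a'_\sigma]\Omega\rangle .
\]
We evaluate it in two ways, for $\sigma\ge C'\tau$ with $C'$ large.

\begin{Lemma}\label{first}
There is a function $H_\tau(z)$, holomorphic for $\im z<0$, $|z|<1/R_0$ and
independent of $\psi$, such that
\begin{equation}\label{H}
|H_\tau(z)|\le C\tau^K|\im z|^{-K}e^{C_1\tau|\im z|}
\end{equation}
and $\Phi_\tau=\int\psi(z)H_\tau(z-i0)\,dz$ satisfies
$|\mathcal C^V_\sigma-\Phi_\tau|\le C\tau^K/\sigma$. The constant $C_1$ is
independent of $R$.
\end{Lemma}
\pf The test functions of $a_\sigma$ and $a'_\sigma$ are
\[
\int q\,\chi(\kappa)e^{-i\sigma\kappa\sgn w}e^{ik\cdot x}dk,\qquad
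\int q'\chi(\kappa')e^{-i\sigma\kappa'\sgn w'}e^{-ik'\cdot x'}dk' .
\]
To express them through $\phi_+$, divide the integrands by $\hat\gamma(u)$ and
$\hat\gamma(u')$. This is possible because $u$ and $u'$ are small. A fixed
number of integrations by parts in $u$ and $u'$, as in Lemma \ref{loc}, shows
that the restriction to $x^+>t$, $x'^+<-t$ changes $\mathcal C_\sigma^V$ by
$O(\tau^K/\sigma)$. So we may insert (\ref{poles}). Its factor $e^{-iw}$
cancels the factor $e^{iw}$ of $q$.

Take $\kappa,\kappa'$ as integration variables in place of $u,u'$. For
$s=\pm1$ and $a\in C^2$ supported in $(-\kappa_0,\kappa_0)$,
\[
\int\frac{a(\kappa)e^{-is\sigma\kappa}}{\kappa+is0}\,d\kappa
=-2\pi is\,a(0)+O(\|a\|_{C^2}/\sigma).
\]
We use this in both variables. The two signs multiply to $1$, and the
Jacobians give $1/|ww'|=1/(ww')$. Up to an error $O(\tau^K/\sigma)$, the
result is therefore $\int\psi(1/w)\tilde H(w+i0)\,dw$, for both signs of
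$w$ with the same function
\[
\tilde H(w)={\rm const}\int d\varpi\,
\frac{hh'\,\mu\mu'\,e^{it(u+u')}}{(ww')^{L+1}\hat\gamma(u)\hat\gamma(u')}
\,G(w,0,0),\qquad u=\frac{\mu^2}{4w},\quad u'=\frac{\mu'^2}{4w'} .
\]
All integrals converge at infinity if $L$ is large.

Put $H_\tau(z)=z^{-2}\tilde H(1/z)$. We have
$|\im u|+|\im u'|\le C|\im z|$ and $|w|/\im w=|z|/|\im z|$, which gives
(\ref{H}). The bound in fact holds with an additional high power of $|z|$.
So the boundary value has no part concentrated at $z=0$, and it agrees with
the integral over $w$. \eop

\begin{Lemma}\label{second}
$|\mathcal C^V_\sigma-\mathcal C_\sigma|\le C\sigma^K\varepsilon(\tau)$.
\end{Lemma}
\pf Write $\approx$ for equality up to such an error. By (\ref{basic}),
approximations may be multiplied by the remaining operators, whose test
functions have norms at most $C\sigma^K$.

By Lemma \ref{loc}, the sources $J_1,\dots,J_r$ are approximately supported
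in mutually space-like regions with $y^->1$. The source $J_0$ is
approximately supported in $y^-<-1$. Hence $V\approx V_DV_0$, where
\[
V_D=\prod_{j=1}^r\big(1+s_jb_\tau(\bar f_j)\big),\qquad
V_0=1+s_0b^\dagger_{-\tau}(f_0).
\]

For $w,w'>0$ only the first term in (\ref{rho}) survives. Next to the vacuum
we may replace $\sigma$ by $\tau$. This term is then approximately
\[
\langle\Psi_\tau(\bar f_1,\dots,\bar f_r,\bar q_+),
\Psi_{-\tau}(f_0,q'_+)\rangle .
\]
By (\ref{hr}) it agrees approximately with the production amplitude, and so
with the first term of (\ref{two}).

For $w,w'<0$ only the second term survives. With $b'=b_{-\sigma}(\bar q'_-)$
it is a coefficient of
\[
-\langle\Omega,Vb'V^{-1}b_\sigma^\dagger(q_-)V\Omega\rangle .
\]
Let $\Psi_q=b^\dagger_\sigma(q_-)\Omega$. From (\ref{hr}) and (\ref{ann}) we
obtain in turn
\begin{align*}
V\Omega&\approx\Omega+s_0\Psi_0,\\
V_D^{-1}b_\sigma^\dagger(q_-)V\Omega&\approx\Psi_q+s_0\Psi^{\rm out}(q_-,f_0),\\
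V^{-1}b_\sigma^\dagger(q_-)V\Omega&\approx
\Psi_q+s_0\big(\Psi^{\rm out}(q_-,f_0)-\Psi^{\rm in}(q_-,f_0)\big).
\end{align*}
The required coefficient is thus approximately
\begin{equation}\label{three}
-\langle\Psi_D,b'\Psi^{\rm out}(q_-,f_0)\rangle
+\langle\Psi_D,b'\Psi^{\rm in}(q_-,f_0)\rangle
-\langle\Psi_D,b^\dagger_{-\tau}(f_0)b'\Psi_q\rangle .
\end{equation}
In the middle term, (\ref{hr}) at time $-\sigma$ and commutation give
\[
b'\Psi^{\rm in}(q_-,f_0)\approx b^\dagger_{-\sigma}(f_0)b'\Psi_q .
\]

Now $b'\Psi_q$ has total momenta with $|u|\le C/R$. Their transverse part is
bounded away from zero, since $h$ and $h'$ have disjoint supports. In the
last two terms of (\ref{three}), only total momenta with $|v|\le E$ can
contribute. For large $R$ all such momenta are space-like, so these
contributions vanish by Axiom III. The first term of (\ref{three}) is
approximately the second term of (\ref{two}), by (\ref{hr}). \eop

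Together, the two lemmas give
\begin{equation}\label{both}
|\Phi_\tau-\mathcal C_\sigma|\le C\big(\tau^K/\sigma+\sigma^K\varepsilon(\tau)\big).
\end{equation}
The exponent $K$ does not depend on $N$. Put
$\delta(\tau)=(C_*N/\tau)^N$, and choose $\sigma=\delta(\tau)^{-1/(2K)}$. For
$N\ge N_0$ and all $\tau\ge2C_*N$, this choice satisfies $\sigma\ge2C'\tau$,
and the right hand side of (\ref{both}) is at most $C\delta(\tau)^c$, with
$c>0$ independent of $N$.

The same $\sigma$ serves for all times in $[\tau,2\tau]$. Summing over dyadic
intervals, we see that $\Phi_\tau$ converges as $\tau\to\infty$. Every large
$\sigma$ arises from some $\tau$, so $\mathcal C_\sigma$ has the same limit
$\Phi$, and
\begin{equation}\label{rate}
|\Phi-\Phi_\tau|\le C\,(C_*N/\tau)^{cN}.
\end{equation}
The quantity $\Phi_\tau$ does not involve the windows of the fast particles,
and $\mathcal C_\sigma$ does not involve those of the other particles. Hence
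$\Phi$ depends on none of them.

Finally take $N=N_0$. Arbitrary test functions $\psi,f_j$ are then multiples
of admissible ones, with factors bounded by their $C^{N_0+K_0}$ norms. So
$\Phi$ is a continuous multilinear functional. By the kernel theorem it is a
distribution, which proves (i).

\subsection{Proof of Theorem \ref{main}: the wave front set}
We use the Gaussian characterization of the analytic wave front set
\cite{BI,Sj}. Let $a>0$, and let $\vartheta$ be a cutoff equal to $1$ near
$x_0$. Then $(x_0,\xi_0)\notin WF_A(\Phi)$ if
\begin{equation}\label{fbi}
\Phi\big(\vartheta(x)\,e^{-i\lambda\xi\cdot x-a\lambda(x-y)^2}\big)
=O(e^{-c\lambda})\qquad(\lambda\to\infty),
\end{equation}
uniformly for $(y,\xi)$ near $(x_0,\xi_0)$. Here $x=(z,v_0,\dots,v_r)$,
$x_0=(0,\mathbf v)$ and $\xi_0=dz$. We take $\lambda=\Lambda N$ and
$a=1/\Lambda$, with $\Lambda$ to be chosen. We restrict $\xi$ to
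$\frac12<\xi_z<2$ and $|\xi_j|<1/\Lambda$.

The Gaussian is exponentially small where the cutoff varies, and $\Phi$ has
finite order. So we may replace $\vartheta$ by a product of cutoffs with the
bounds (\ref{adm}). For the variable $z$ we choose a cutoff that has these
bounds as a function of $w$, vanishes for $|w|\le R+1$, and equals $1$ for
$|w|\ge2R$. The test function in (\ref{fbi}) then has the form
$\psi\otimes f_0\otimes\cdots\otimes f_r$.

If $R\ge2\Lambda+4$, these data are admissible, with $A$ independent of
$\Lambda$ and $R$. Indeed, consider a disc of radius $\rho\le2$ around a real
point $v_j$, or around a real point $w$ with $|w|\ge R$. On it, the
exponential factors are bounded by $e^{CN\rho}$, with an absolute constant
$C$. Cauchy's estimate with $\rho=k/N$ bounds their $k$-th derivatives by
$(C''N)^k$.

The constants can therefore be fixed in the order $A$, $C_*$, $C_1$. We then
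put
\[
\tau=2C_*N,\qquad\Lambda=2(2C_*C_1+1),
\]
and finally take $R$ large. By (\ref{rate}), $\Phi-\Phi_\tau=O(2^{-cN})$.

It remains to estimate $\Phi_\tau$. By (\ref{H}) and the choice of
$\Lambda$, we have for $\im z<0$
\[
\big|H_\tau(z)e^{-i\lambda\xi_zz-N(z-y_z)^2}\big|
\le CN^K|\im z|^{-K}e^{-N|\im z|+N(\im z)^2-N(\re z-y_z)^2}.
\]
Up to another exponentially small error, we can return to a fixed cutoff in
$z$, equal to $1$ for $|z|\le1/(2R)$. Extend it to $\im z<0$ such that its
$\bar\partial$-derivative is $O(|\im z|^K)$ and vanishes for
$|\re z|<1/(2R)$. By Stokes' formula \cite[Theorem 3.1.15]{Ho}, we move the
integration to the line $\im z=-1/(8R)$.

The integral over this line is $O(N^Ke^{-N/(16R)})$. For $|y_z|<1/(4R)$, the
area term is supported where $|\re z-y_z|\ge1/(4R)$, and is
$O(N^Ke^{-N/(16R^2)})$. Thus $\Phi_\tau$ is exponentially small in $N$,
uniformly in $y$ and $\xi$. This proves (\ref{fbi}), and with it Theorem
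\ref{main}. \eop

\begin{Remark}
For $n=2$ the vector $\Psi_D$ is a one-particle state. The second term of
(\ref{two}) then tends to minus the complex conjugate of the amplitude in the
crossed channel, in agreement with \cite{BEG1}.

That there is only one particle $p_0$ was used in Lemma \ref{second}, where
$\Psi_0$ had to be both an incoming and an outgoing state. Theorem \ref{src}
has no such restriction. What is missing for general processes is an
exponential estimate like (\ref{ann}), for outgoing operators acting on
incoming states of several particles.
\end{Remark}

\end{document}
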